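# The first inaccessible may have no completeness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbb L(\mathbf Q_\lambda)$ be first order logic with the quantifier "there are at least $\lambda$ many". Starting from supercompact cardinals, we prove that each of the following is consistent:

(a) for $\lambda$ the first strongly inaccessible cardinal, $\mathbb L(\mathbf Q_\lambda)$ has no recursive axiomatization;

(b) the transfer theorem for cardinal-like models fails, in both directions, between the first two strongly inaccessible cardinals;

(c) the pair $(\mu^+,\mu)$ is compact for some $\mu$ of countable cofinality which is a limit of supercompact cardinals.

In (a) and (b), "inaccessible" can be replaced by "$n$-Mahlo" for any finite $n$.

## Annotated Content

§0 Introduction

> [We state the problems and the results.]

§1 Squares indexed by a projective plane

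> [For each prime $p$ we define a square principle and a sentence. From a $\lambda$-like model of the sentence, well ordered or not, we recover a coherent system on $\lambda$.]

§2 Forcing with many orders

> [We add the squares. The extensions which thread them intersect as the flats of the planes do.]

§3 The first $n$-Mahlo cardinal

> [We prove the main theorem.]

§4 Small forcing, and gap one

> [Transfer between the first two $n$-Mahlo cardinals is independent. We then prove (c).]

## §0 Introduction

The basic questions on $\mathbb L(\mathbf Q_\lambda)$ are whether it is compact, whether it is axiomatizable, and how it depends on $\lambda$. Shelah [Sh:824] studies $\lambda=\mu^+$ through the identities of $(\mu^+,\mu)$. He asks whether this pair is compact when $\mu$ is a singular limit of supercompact cardinals (0.1 there), and whether the identities of a reasonably defined pair can be non-recursive (0.8 there). We give a consistent positive answer to the first question. Our main result treats the second at inaccessible cardinals, where countable compactness is automatic by ultraproducts (Fuhrken [Fu65]).

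**0.1 Definition.** 1) A model is *$\lambda$-like* if it has cardinality $\lambda$ and $<$ is a linear order of it in which every element has fewer than $\lambda$ predecessors.

2) $\lambda\to\lambda'$ means that every first order sentence with a $\lambda$-like model has a $\lambda'$-like model.

3) "Inaccessible" and "$0$-Mahlo" both mean strongly inaccessible. An inaccessible is *$(n+1)$-Mahlo* if the $n$-Mahlo cardinals are stationary in it. It is *$\omega$-Mahlo* if it is $n$-Mahlo for every $n<\omega$.

For uncountable strong limit $\lambda$ there are two classical completeness theorems. Keisler [Ke68] treats singular $\lambda$, and Schmerl and Shelah [ScSh:20] treat $\omega$-Mahlo $\lambda$. Within each of these classes the valid sentences are recursively enumerable and do not depend on $\lambda$. Schmerl [Sc72] showed that sentences distinguish the finite levels of the Mahlo hierarchy. This leaves the following; for background see [Sc85], [Sh:702] and [Mo].

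**0.2 Question.** Let $\lambda,\lambda'$ be $n$-Mahlo but not $(n+1)$-Mahlo, for instance the first two inaccessibles.

1) Does ZFC prove that the valid sentences of $\mathbb L(\mathbf Q_\lambda)$ are recursively enumerable?

2) Does ZFC prove $\lambda\to\lambda'$?

Relative to large cardinals, both answers are negative for every $n$. We know of no earlier consistent counterexample to either. In 1.4 we define sentences $\psi_{p,n}$, computably in the prime $p$ and in $n$.

**0.3 Main Theorem.** *Assume that*

*(a) $n<\omega$, $\kappa_0$ is an infinite cardinal, and $A$ is any set of primes;*

*(b) $\lambda$ is the least $n$-Mahlo cardinal above $\kappa_0$ which is a limit of supercompact cardinals.*

*Then in some forcing extension with no new subsets of $\kappa_0$:*

*($\alpha$) $\lambda$ is the least $n$-Mahlo cardinal above $\kappa_0$, and GCH holds in $[\kappa_0,\lambda)$;*

*($\beta$) for every prime $p$, the sentence $\psi_{p,n}$ has a $\lambda$-like model iff $p\in A$.*

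**0.4 Conclusion.** *Suppose there are two $n$-Mahlo limits of supercompact cardinals. Each of the following holds in some forcing extension, where $\lambda_1<\lambda_2$ denote the first two $n$-Mahlo cardinals of that extension.*

*1) The valid sentences of $\mathbb L(\mathbf Q_{\lambda_1})$ are not recursively enumerable. Indeed they compute any real prescribed in advance.*

*2) $\lambda_1\nrightarrow\lambda_2$ and $\lambda_2\nrightarrow\lambda_1$.*

*3) $\lambda_1\to\lambda_2$ and $\lambda_2\to\lambda_1$.*

So the completeness theorem of Schmerl and Shelah cannot be extended in ZFC to any finite level. Shelah [Sh:702, 1.18] asks about transfer to a non-Mahlo inaccessible which carries a square. By 0.4(2), some such hypothesis is needed.

For gap one, the pair $(\mu^+,\mu)$ is compact whenever $\mu^{\aleph_0}=\mu$ ([Sh:8]). So the substance of [Sh:824, 0.1(2)] is the case of countable cofinality.

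**0.5 Theorem.** *If there are $\aleph_1$ supercompact cardinals, then in some forcing extension there is a limit $\mu$ of supercompact cardinals such that $\operatorname{cf}(\mu)=\aleph_0$ and $(\mu^+,\mu)$ is $\mu$-compact.*

We do not know whether ZFC proves compactness for every such $\mu$, and we do not determine the identities of this pair.

**0.6 Discussion.** In a $\lambda$-like model with $\lambda$ inaccessible, the "natural numbers" form a set of size less than $\lambda$. Walks on ordinals (Todorcevic [To87]) then show that a square sequence of the model induces a real coherent sequence on the cuts of large cofinality.

It remains to find infinitely many independent square principles which survive this passage. The usual ones, graded by finite width, form a chain. We index ladders by the points of a projective plane instead, and use the fact that planes of distinct prime orders do not embed in each other.

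The method of adding a square by initial segments, threading it, and separating principles by comparing threads is due to Jensen and Magidor; see [CFM01]. Ben-David and Shelah [BdSh] used resurrection of supercompactness in connection with two cardinal transfer.

**0.7 Notation.** In a forcing, $s\le t$ means that $t$ is stronger. "$\kappa$-closed" and "$\kappa$-directed closed" refer to sets of size less than $\kappa$. We put $S^\lambda_\theta=\{\alpha<\lambda:\operatorname{cf}(\alpha)=\theta\}$. We use freely that forcing of size less than $\kappa$ preserves the supercompactness of $\kappa$ and its being $n$-Mahlo (Levy–Solovay; see [J03]).

## §1 Squares indexed by a projective plane

**1.1 Definition.** 1) For a prime $p$, let $\Pi_p$ be the set of points of the projective plane over $\mathbb F_p$. Its *flats* are the empty set, the singletons, the lines and $\Pi_p$. Equivalently, a flat is a set containing the line through any two of its points.

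2) For a set $A$ of primes, $\Sigma=\Sigma_A$ is the disjoint union of the $\Pi_p$ for $p\in A$. A set $X\subseteq\Sigma$ is a *flat* if every $X\cap\Pi_p$ is a flat. A flat is *full* if it meets $\Pi_p$ for every $p\in A$.

**1.2 Claim.** *Let $q\notin A$ be prime. There is no map $f$ from the flats of $\Sigma_A$ to the flats of $\Pi_q$ such that*

*(a) $f(Y\cap Z)=f(Y)\cap f(Z)$;*

*(b) $f(\emptyset)=\emptyset$;*

*(c) $f(X)\ne\emptyset$ for every full $X$.*

*Proof.* Note that (a) makes $f$ monotone.

$\boxdot_1$ The claim holds when $A=\{p\}$.

[Why? Let $\ell$ be a line of $\Pi_p$ and $x\notin\ell$. The flat $f(\ell)$ contains two disjoint non-empty flats, so it contains a line. The flat $f(\{x\})$ is non-empty and disjoint from $f(\ell)$. Any two lines meet, so $f(\ell)$ is a line and $f(\{x\})$ is a point.

Thus $f$ embeds $\Pi_p$ in $\Pi_q$, preserving incidence and non-incidence. The image is closed under joining points and intersecting lines, and contains four points with no three collinear. Such four points generate the subplane over the prime field (see [HP73]), which here is all of $\Pi_q$. So $p=q$, a contradiction.]

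For general $A$, suppose $f$ is given. Call $B\subseteq A$ *sufficient* if $f(X)\neq\emptyset$ for every flat $X$ which meets $\Pi_p$ for all $p\in B$.

$\boxdot_2$ The finite set $B_0=\{p\in A:p<q\}$ is sufficient.

[Why? Let $X$ meet $\Pi_p$ for each $p\in B_0$. By monotonicity we may assume it meets no other plane. For each $p\in A\setminus B_0$ choose distinct points $x_{p,l}\in\Pi_p$ for $l\le|\Pi_q|$. The flats $X_l=X\cup\{x_{p,l}:p\in A\setminus B_0\}$ are full, and any two of them intersect in $X$. Two of the $|\Pi_q|+1$ non-empty sets $f(X_l)$ must meet, so $f(X)\ne\emptyset$.]

$\boxdot_3$ If $B$ is sufficient and $p\in B$, then $B\setminus\{p\}$ is sufficient.

[Why? A counterexample $X$ is disjoint from $\Pi_p$. Then $Y\mapsto f(X\cup Y)$, defined on the flats of $\Pi_p$, contradicts $\boxdot_1$.]

So $\emptyset$ is sufficient, contradicting (b). $\square_{1.2}$

**1.3 Definition.** Let $E$ be a set of uncountable strong limit cardinals which is closed below its supremum. An *$A$-square on $E$* is a family $\langle C_{\gamma,x}:\gamma\in E,\ x\in\Sigma_A\rangle$ such that:

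(a) $C_{\gamma,x}\subseteq E\cap\gamma$ is closed in $\gamma$, and may be empty;

(b) if $\alpha\in C_{\gamma,x}$, then $C_{\alpha,x}=C_{\gamma,x}\cap\alpha$ and $\operatorname{otp}(C_{\gamma,x})\le\alpha$;

(c) for $\alpha<\gamma$ in $E$, the set $\{x:\alpha\in C_{\gamma,x}\}$ is a flat;

(d) if $\gamma\in E$ is singular of uncountable cofinality and $\gamma=\sup(E\cap\gamma)$, then for each $p\in A$ there is $x\in\Pi_p$ with $C_{\gamma,x}$ unbounded in $\gamma$.

An $A$-square restricts to a $\{p\}$-square for each $p\in A$.

**1.4 Definition.** The vocabulary of $\psi_{p,n}$ consists of:

- the order $<$, a constant $c$ and a four-place function $F$;
- binary relations $\le_v$ and unary functions $o_v$, for $v\in\Pi_p$;
- a binary relation, written $x\in L(g)$;
- $n+2$ unary predicates which partition the universe, written $\deg(g)=0,\dots,n+1$.

Put $P_v(g)=\{x:x\le_v g\}$ and $F[x,y,z]=\{F(m,x,y,z):m<c\}$. The sentence $\psi_{p,n}$ says the following, for all $v,v'\in\Pi_p$.

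(A1) $<$ is a linear order. Each $\le_v$ is a partial order contained in $\le$, and each $P_v(g)$ is a $\le_v$-chain. For all $x,y$ the set $\{v:x\le_v y\}$ is a flat.

(A2) If $x<_v y$, then $o_v(x)<o_v(y)\le x$.

(A3) If $P_v(g)\cap P_{v'}(g')$ is non-empty, it has a largest element.

(A4) Suppose $d\le x<y$, $x\in P_v(g)$ and $y\in P_{v'}(g')$. If $[d,y]$ is disjoint from $P_v(g)\cap P_{v'}(g')$, then $F[d,g,g']$ meets $[x,y]$.

(A5) If $\deg(g)=0$, then $L(g)$ is contained in $F[g,g,g]$ or in one of the sets $P_v(g)$.

(A6) If $\deg(h)>0$ and $a<a'\le b$ belong to $L(h)$, then there is $g\in F[a,b,h]\cap F[a',b,h]$ such that $\deg(g)<\deg(h)$ and $L(g)$ meets $[a,a')$.

(A7) $L(c)$ is cofinal in the universe.

**1.5 Claim.** *If $\lambda$ is inaccessible and not $(n+1)$-Mahlo, and some club $E\subseteq\lambda$ carries a $\{p\}$-square, then $(\lambda,<)$ expands to a model of $\psi_{p,n}$.*

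*Proof.* Let $c=\omega$. For $\gamma\in E$ put $P_v(\gamma)=C_{\gamma,v}\cup\{\gamma\}$ and $o_v(\gamma)=\operatorname{otp}(C_{\gamma,v})$. For other $\gamma$ put $P_v(\gamma)=\{\gamma\}$ and $o_v(\gamma)=0$. Each $P_v(\gamma)$ contains all its limit points, and (A1)–(A3) follow.

Define $\deg$ and $L$ by cases.

- Suppose $\gamma\in E$ is not a regular limit point of $E$. Its degree is $0$. Let $L(\gamma)$ be a cofinal subset of $E\cap\gamma$ which is countable or is some $C_{\gamma,v}$. This is possible by 1.3(d).
- Suppose $\gamma$ is a limit point of $E$ which is $k$-Mahlo but not $(k+1)$-Mahlo, with $k<n$. Its degree is $k+1$. Let $L(\gamma)\subseteq E$ be a club of $\gamma$ containing no $k$-Mahlo cardinal.
- The degree of $c$ is $n+1$. Let $L(c)\subseteq E$ be a club of $\lambda$ containing no $n$-Mahlo cardinal.
- Every remaining ordinal has degree $0$ and empty $L$.

So (A7) holds. If $\deg(h)>0$ and $\gamma\in L(h)$, then $\deg(\gamma)<\deg(h)$ and $L(\gamma)$ is cofinal in $E\cap\gamma$.

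We can make $F[x,y,z]$ contain any prescribed countable set. So it suffices to find countable sets serving for (A4), (A5) and (A6) separately. For (A5) this is clear.

For (A4), write $P=P_v(g)$ and $P'=P_{v'}(g')$. Let $Z$ be the set of all ordinals $y=\min(P'\setminus x)$, with $x\in P\setminus d$, such that $[d,y]\cap P\cap P'=\emptyset$. This set meets every interval considered in (A4). If $y<y'$ are in $Z$, then $P$ meets $(y,y']$. Hence if $y_0<y_1<\dots<y_\omega$ were in $Z$, then $\sup_{l<\omega}y_l$ would belong to $P\cap P'\cap[d,y_\omega]$. So $Z$ is countable.

For (A6), fix $h$ of positive degree and $a\le b$ in $L(h)$. We walk from $b$ to $a$. From a point $\gamma>a$ of $L(h)$, step to the largest member of $L(h)$ which is at most $\min(L(\gamma)\setminus a)$. This member lies in $[a,\gamma)$, so the walk reaches $a$ in finitely many steps. Put all its points in $F[a,b,h]$.

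Given $a<a'\le b$ in $L(h)$, let $g$ be the first point on the walk to $a'$ for which $L(g)$ meets $[a,a')$. There is one, since $a'$ qualifies. Up to $g$ the walks to $a$ and to $a'$ coincide, so $g$ is as required. $\square_{1.5}$

**1.6 Definition.** Let $q$ be prime, $\theta$ regular and $\lambda$ an ordinal.

1) A *$(q,\theta)$-system on $\lambda$* is a family $\langle\prec_v:v\in\Pi_q\rangle$ of strict partial orders of $S^\lambda_\theta$, contained in $<$, such that:

(a) the $\prec_v$-predecessors of any point form a $\prec_v$-chain;

(b) if $\alpha<\beta$ are in $S^\lambda_\theta$ and $\alpha$ is a limit of $\prec_v$-predecessors of $\beta$, then $\alpha\prec_v\beta$;

(c) for all $\alpha<\beta$ in $S^\lambda_\theta$, the set $\{v:\alpha\prec_v\beta\}$ is a flat.

2) Let $\delta\le\lambda$ with $\operatorname{cf}(\delta)>\theta$. A *$v$-branch of $\delta$* is a $\prec_v$-chain which is a cofinal subset of $\delta$ and is closed under $\prec_v$-predecessors. By (a), every cofinal $\prec_v$-chain generates one.

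3) Such a $\delta$ has *depth $0$* if it has a $v$-branch for some $v$. It has *depth $\le k+1$* if it has depth $\le k$, or if there is a club of $\delta$ all of whose members of cofinality $>\theta$ have depth $\le k$.

Being a system and having depth $\le k$ persist to outer models with the same $\theta$-sequences of ordinals.

**1.7 Observation.** *Consider a $(q,\theta)$-system, and $\delta$ with $\operatorname{cf}(\delta)>\theta$.*

*1) For each $v$ there is at most one $v$-branch of $\delta$.*

*2) The set of $v$ for which $\delta$ has a $v$-branch is a flat.*

*3) A $\theta^+$-closed forcing adds no new branch of $\delta$.*

*Proof.* By 1.6(1)(b), a branch contains its limit points of cofinality $\theta$. So a $v$-branch and a $v'$-branch have cofinal intersection. If $v=v'$, they are therefore equal. If $v\ne v'$, the intersection is a $\prec_{v''}$-chain for every $v''$ on the line through $v$ and $v'$. This gives (1) and (2).

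For (3), take two mutually generic filters containing a condition which forces that there is a $v$-branch. By (1), applied in the product extension, the two branches coincide. So the branch lies in the ground model. $\square_{1.7}$

**1.8 Claim.** *Assume $\lambda$ is inaccessible and $\psi_{q,n}$ has a $\lambda$-like model $M$. Then for some regular $\theta<\lambda$ there is a $(q,\theta)$-system on $\lambda$ in which $\lambda$ has depth $\le n+1$ but not depth $0$.*

*Proof.* Let $\sigma=\aleph_0+|\{m\in M:m<c\}|$ and $\theta=\sigma^{++}<\lambda$. Every set $F[x,y,z]$ has size at most $\sigma$.

Fix a strictly increasing continuous sequence $\langle J_\alpha:\alpha\le\lambda\rangle$ of initial segments of $M$ with $J_\lambda=M$. For limit $\alpha$, the cofinality of $J_\alpha$ is $\operatorname{cf}(\alpha)$. Say that $Z\subseteq M$ *reaches* $\alpha$ if $Z\cap J_\alpha$ is cofinal in $J_\alpha$.

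$\boxdot_1$ Suppose $\operatorname{cf}(\alpha)\ge\theta$, and $P_v(g)$ and $P_{v'}(g')$ both reach $\alpha$. Then their intersection reaches $\alpha$. If $v=v'$, they agree on $J_\alpha$.

[Why? Otherwise choose $d\in J_\alpha$ above all their common points in $J_\alpha$. By (A4) the set $F[d,g,g']$ reaches $\alpha$, but it is too small for that. If $v=v'$, the two sets agree below each common point by (A1).]

For $\alpha<\beta$ in $S^\lambda_\theta$, let $\alpha\prec_v\beta$ mean that some $P_v(g)$ reaches both $\alpha$ and $\beta$.

$\boxdot_2$ This is a $(q,\theta)$-system.

[Why? If $\alpha\prec_v\beta$, then by $\boxdot_1$ every $P_v(g)$ which reaches $\beta$ also reaches $\alpha$. Transitivity and clauses (a), (b) of 1.6(1) follow.

For (c), let $g$ and $g'$ witness $\alpha\prec_v\beta$ and $\alpha\prec_{v'}\beta$, where $v\neq v'$. By $\boxdot_1$ the set $K=P_v(g)\cap P_{v'}(g')$ reaches $\alpha$ and $\beta$. By (A3) it has a largest element $g^*$. Each $x\in K$ satisfies $x\le_v g^*$ and $x\le_{v'}g^*$. So by (A1), $K\subseteq P_{v''}(g^*)$ for every $v''$ on the line through $v$ and $v'$. Hence $\alpha\prec_{v''}\beta$.]

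$\boxdot_3$ $\lambda$ has no branch.

[Why? Let $B$ be a $v$-branch. For $\beta\in B$ put $D_\beta=P_v(g)\cap J_\beta$, where $P_v(g)$ reaches $\beta$. By $\boxdot_1$ these sets increase with $\beta$. Their union $D$ is a $\le_v$-chain cofinal in $M$. Fix $x\in D$. By (A2), $o_v$ maps the $\lambda$ elements of $D$ above $x$ injectively into $\{z:z\le x\}$. But $M$ is $\lambda$-like.]

$\boxdot_4$ Suppose $\operatorname{cf}(\alpha)\ge\theta$, $\deg(h)>0$, $L(h)$ reaches $\alpha$, and $L(h)\not\subseteq J_\alpha$. Then $L(g)$ reaches $\alpha$ for some $g$ with $\deg(g)<\deg(h)$.

[Why? Suppose not, and fix $b\in L(h)\setminus J_\alpha$. Since $\operatorname{cf}(\alpha)>\sigma^+$, we can choose an increasing sequence $\langle a_\xi:\xi\le\sigma^+\rangle$ in $L(h)\cap J_\alpha$ with this property: if $\zeta<\xi$, $g\in F[a_\zeta,b,h]$ and $\deg(g)<\deg(h)$, then all of $L(g)\cap J_\alpha$ lies strictly below $a_\xi$.

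Put $a'=a_{\sigma^+}$. For each $\xi<\sigma^+$, (A6) gives $g_\xi\in F[a_\xi,b,h]\cap F[a',b,h]$ of degree less than $\deg(h)$ such that $L(g_\xi)$ meets $[a_\xi,a')$. By the choice of the sequence, the $g_\xi$ are distinct. This contradicts $|F[a',b,h]|\le\sigma$.]

$\boxdot_5$ If $\delta\le\lambda$, $\operatorname{cf}(\delta)>\theta$ and $L(h)$ reaches $\delta$, then $\delta$ has depth $\le\deg(h)$.

[Why? We use induction on $\deg(h)$. Let $C$ be the club of limit ordinals $\alpha<\delta$ which $L(h)$ reaches. If $\deg(h)=0$, then $L(h)$ is too large to lie in $F[h,h,h]$. So by (A5) it lies in some $P_v(h)$, and $C\cap S^\lambda_\theta$ is a $\prec_v$-chain cofinal in $\delta$. If $\deg(h)>0$, apply $\boxdot_4$ and the induction hypothesis to each $\alpha\in C$ of cofinality $>\theta$.]

By (A7) and $\boxdot_5$, $\lambda$ has depth $\le n+1$. $\square_{1.8}$

## §2 Forcing with many orders

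In this section and the next, $A$ is fixed and $X,Y,Z$ denote flats of $\Sigma=\Sigma_A$.

**2.1 Definition.** Let $\kappa$ be regular and uncountable. A forcing $(Q,\le)$ is *$\kappa$-good* if it carries preorders $\le_X$, one for each flat and with a common least element, such that:

(a) $\le_\emptyset$ is $\le$, and if $X\subseteq Y$ then $s\le_Y t$ implies $s\le_X t$;

(b) if $X$ is full, then $(Q,\le_X)$ is $\kappa$-directed closed;

(c) if $s\le_X t$, then there is $u$ such that $s\le_\Sigma u$, $t\le_X u$, and

> $\circledast$ whenever $Y\cap Z=X$, $s\le_Y t'\le_X t$ and $u\le_Z u'$, there is $w$ with $s\le_\Sigma w$, $t'\le_Y w$ and $u'\le_Z w$.

A $\kappa$-directed closed forcing is $\kappa$-good: let all the preorders be equal, and take $u=t$ and $w=u'$.

By (a) and (c), for $X\subseteq Y$ the identity map is a projection of $(Q,\le_Y)$ onto $(Q,\le_X)$. So a generic $H\subseteq(Q,\le_\Sigma)$ induces a generic
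$$H_X=\{s:(\exists t\in H)\ s\le_X t\}$$
for each $(Q,\le_X)$. For $X\subseteq Y$ we have $H_Y\subseteq H_X\in V[H_Y]$. Every generic for $(Q,\le)$ is $H_\emptyset$ for some such $H$ in a further extension. As $\Sigma$ is full, none of these extensions has new sequences of ordinals of length less than $\kappa$.

**2.2 Claim.** *In this situation, every set of ordinals in $V[H_Y]\cap V[H_Z]$ belongs to $V[H_{Y\cap Z}]$.*

*Proof.* Put $X=Y\cap Z$, and let $a$ be such a set. Choose a $\le_Y$-name $\dot a$ and a $\le_Z$-name $\dot b$ for it. Choose $s\in H$ forcing, in $(Q,\le_\Sigma)$, that the two names have the same value. It suffices to show that
$$\xi\in a\iff\text{some } t_0\in H_X\text{ satisfies } s\le_Y t_0\text{ and } t_0\Vdash_Y\xi\in\dot a,$$
since the right side can be evaluated in $V[H_X]$.

The forward implication holds because $H_Y\subseteq H_X$. For the converse, let $t_0$ be as on the right and suppose $\xi\notin a$. Choose $t_1\in H_Y$ with $s\le_Y t_1$ and $t_1\Vdash_Y\xi\notin\dot a$. Let $t\in H_X$ be a common $\le_X$-extension of $t_0$ and $t_1$.

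Apply 2.1(c) to $s\le_X t$, getting $u$. Choose $u'\ge_Z u$ deciding whether $\xi\in\dot b$. Let $t'\in\{t_0,t_1\}$ be the condition which gives the opposite answer for $\dot a$. The condition $w\ge_\Sigma s$ supplied by $\circledast$ forces that the names disagree at $\xi$. This contradicts the choice of $s$. $\square_{2.2}$

**2.3 Definition.** For inaccessible $\beta$, a condition $s\in\mathbb S_\beta$ is an $A$-square on a set $E_s\subseteq\beta$ which is empty or has a largest element. The order is end extension.

**2.4 Claim.** *If $\kappa<\beta$ is regular and uncountable, then $\mathbb S_\beta$ has a $\kappa$-good dense subset containing the empty condition. Hence $\mathbb S_\beta$ adds no bounded subset of $\beta$, and it adds an $A$-square on a club of $\beta$.*

*Proof.* If $\gamma=\max E_s$, put $T_x(s)=C_{\gamma,x}\cup\{\gamma\}$. For the empty condition put $T_x(s)=\emptyset$. For every $\alpha$, the set
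$$r(\alpha,s)=\{x:\alpha\in T_x(s)\}$$
is a flat.

Let $Q$ consist of those $s$ for which every $T_x(s)$ has size less than $\kappa$ and is disjoint from $\kappa$. Let $s\le_X t$ mean that $t$ end extends $s$ and $T_x(s)\subseteq T_x(t)$ for all $x\in X$. In that case $T_x(t)\cap E_s=T_x(s)$ for $x\in X$, by 1.3(b). Clause 2.1(a) is clear, and so is the following way to add a point.

$\boxdot$ Let $t\in\mathbb S_\beta$, and for each $x\in\Sigma$ let $s_x\in Q$ be an initial segment of $t$. Suppose $\{x:\alpha\in T_x(s_x)\}$ is a flat for every $\alpha$. Add to $t$ a strong limit cardinal $\gamma<\beta$, above $\kappa$ and above $E_t$, with $C_{\gamma,x}=T_x(s_x)$. The result belongs to $Q$.

Taking every $s_x$ empty shows that $Q$ is dense and that the generic set is unbounded in $\beta$.

*Clause 2.1(b).* Let $X$ be full, and let $D\subseteq Q$ be non-empty, $\le_X$-directed and of size less than $\kappa$. Then $D$ is a $\le_X$-chain, and we may assume it has no last member. Add to its union the point $\gamma=\sup\bigcup_{s\in D}E_s$. Put $C_{\gamma,x}=\bigcup_{s\in D}T_x(s)$ for $x\in X$, and $C_{\gamma,x}=\emptyset$ otherwise.

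For $s\in D$ and $\alpha\in E_s$, the set in 1.3(c) is $X\cap r(\alpha,s)$, a flat. Clause 1.3(d) holds at $\gamma$ because $X$ is full. The new ladders have size less than $\kappa$ and are disjoint from $\kappa$, which gives the bound in 1.3(b). So we have a $\le_X$-upper bound in $Q$.

*Clause 2.1(c).* Let $s\le_X t$. Get $u$ from $t$ by $\boxdot$, with $s_x=t$ for $x\in X$ and $s_x=s$ otherwise. The set to be checked is $r(\alpha,s)$ if $\alpha\in E_s$, and $X\cap r(\alpha,t)$ if not. Clearly $s\le_\Sigma u$ and $t\le_X u$. Moreover,
$$T_x(u)\cap E_t=T_x(s)\quad\text{for }x\notin X.\tag{$*$}$$

Let $Y,Z,t',u'$ be as in $\circledast$. Get $w$ from $u'$ by $\boxdot$, with
$$s_x=\begin{cases}u'&\text{if }x\in Z,\\ t'&\text{if }x\in Y\setminus Z,\\ s&\text{otherwise.}\end{cases}$$
We check that $R=\{x:\alpha\in T_x(s_x)\}$ is a flat.

*Case 1:* $\alpha\in E_s$. Since $s\le_Y t'$ and $s\le_Z u'$, we have $R=r(\alpha,s)$.

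*Case 2:* $\alpha\in E_{t'}\setminus E_s$. By $(*)$ and $u\le_Z u'$, no $x\in Z\setminus X$ belongs to $R$. For $x\in X$ we have $\alpha\in T_x(u')$ iff $\alpha\in T_x(t')$, since $t'\le_X u'$. So $R=Y\cap r(\alpha,t')$.

*Case 3:* $\alpha\notin E_{t'}$. Then $R=Z\cap r(\alpha,u')$.

So $w\in Q$. By construction $s\le_\Sigma w$, $t'\le_Y w$ and $u'\le_Z w$.

The last sentence of the claim follows because $\kappa<\beta$ was arbitrary. $\square_{2.4}$

**2.5 Claim.** *Let $\kappa$ be regular and uncountable. Consider an iteration in which*

*(a) each iterand is forced to be either a Levy collapse $\operatorname{Col}(\chi,{<}\kappa')$ with $\chi\ge\kappa$ regular, or $\mathbb S_\beta$ with $\beta>\kappa$ inaccessible;*

*(b) each limit is direct or inverse, and limits of cofinality less than $\kappa$ are inverse.*

*Then the iteration has a $\kappa$-good dense subset.*

*Proof.* We use induction on the length. Thus in the intermediate models $\kappa$ is regular and there are no new flats.

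Restrict to the dense set of conditions whose coordinates are forced to lie in the $\kappa$-good dense subsets found above. Define $s\le_X t$ iff $t{\restriction}j\Vdash s(j)\le_X t(j)$ for all $j$. Here forcing refers to the ordinary order of the iteration. These are preorders, and 2.1(a) holds. By (b), a union of fewer than $\kappa$ supports is a support.

For 2.1(b), let $X$ be full and let $D$ be $\le_X$-directed of size less than $\kappa$. Define an upper bound $t$ by recursion. As $t{\restriction}j$ extends $s{\restriction}j$ for all $s\in D$, it forces $\{s(j):s\in D\}$ to be $\le_X$-directed. Let $t(j)$ name a $\le_X$-upper bound, using the empty condition outside the supports of the members of $D$.

For 2.1(c), let $s\le_X t$. Choose $u(j)$ so that $t{\restriction}j$ forces it to witness 2.1(c) for $s(j)\le_X t(j)$. Outside the supports of $s$ and $t$, take $u(j)$ empty. This is a legitimate witness: there the condition $t'$ of $\circledast$ must be empty, so $w=u'$ works. By induction $u{\restriction}j$ extends $t{\restriction}j$, and so $s\le_\Sigma u$ and $t\le_X u$.

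Now let $Y,Z,t',u'$ be as in $\circledast$. The condition $u'{\restriction}j$ extends $t'{\restriction}j$, $t{\restriction}j$ and $u{\restriction}j$, so it forces all the hypotheses of $\circledast$ at coordinate $j$. Let $w(j)$ name a witness, taken empty outside the supports of $s$, $t'$ and $u'$. By induction $w{\restriction}j$ extends $u'{\restriction}j$, and $w$ is as required. $\square_{2.5}$

## §3 The first $n$-Mahlo cardinal

We now assume the hypotheses of 0.3.

**3.1 Definition.** 1) Let $\langle\kappa_i:i\le\lambda\rangle$ be the continuous sequence starting with $\kappa_0$ in which $\kappa_{i+1}$ is the least supercompact above $\kappa_i$. Let $I$ be the set of limit $i\le\lambda$ for which $\kappa_i$ is regular. For $i\in I$, the cardinal $\kappa_i=i$ is inaccessible. Note that $\lambda\in I$.

2) We define an iteration with direct limits at the members of $I$ and inverse limits elsewhere. Stage $i\le\lambda$ has two steps:

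(a) if $i\in I$, force with $\mathbb S_i$;

(b) if $i<\lambda$, force with $\operatorname{Col}(\chi_i,{<}\kappa_{i+1})$. Here $\chi_i=\kappa_i$ if $i$ is a successor ordinal, and otherwise $\chi_i$ is the successor cardinal of $\kappa_i$ in the current model.

3) $\mathbb P_i$ is the part before stage $i$, and $\mathbb P=\mathbb P_\lambda*\dot{\mathbb S}_\lambda$ is the whole iteration. We let $G\subseteq\mathbb P$ be generic, and $G_i$ its restriction to $\mathbb P_i$.

The next claim is proved along with the definition, and shows that step (a) makes sense.

**3.2 Claim.** *1) For successor $i$, the iteration from stage $i$ to any later point has, in $V[G_i]$, a $\kappa_i$-good dense subset.*

*2) Every $\beta\in I$ remains inaccessible throughout.*

*3) In $V[G]$, GCH holds in $[\kappa_0,\lambda)$, and the inaccessibles in $(\kappa_0,\lambda]$ are exactly the members of $I$.*

*Proof.* We prove (1) and (2) together, by induction on the length of the iteration.

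For successor $i$, the forcing $\mathbb P_i$ is a forcing of size less than $\kappa_i$ followed by the Levy collapse of $\kappa_i$. So it has a dense subset of size $\kappa_i$, and it makes $\kappa_i$ the successor of $\chi_{i-1}$. All later direct limits have cofinality greater than $\kappa_i$. By the factor lemma ([J03, 21.8]), the tail is an iteration over $V[G_i]$ with the same kinds of limits. So 2.5 gives (1).

For (2), any sequence of ordinals of length less than $\beta$ lies, by (1), in $V[G_i]$ for some successor $i<\beta$. In that model $\beta$ is inaccessible.

For (3), the collapse at stage $i$ gives $2^{<\chi_i}=\chi_i$ and $2^{\chi_i}=\chi_i^+=\kappa_{i+1}$. Later stages add no bounded subsets of $\kappa_{i+1}$. $\square_{3.2}$

**3.3 Claim.** *If $\beta\in I$ is $k$-Mahlo in $V$, then it is $k$-Mahlo in $V[G]$.*

*Proof.* We use induction on $k$; the case $k=0$ is 3.2. Let $\beta$ be $(k+1)$-Mahlo in $V$. The set $S$ of those $\alpha\in I\cap\beta$ which are $k$-Mahlo in $V$ is stationary. The iteration after $\mathbb S_\beta$ adds no subset of $\beta$. So it suffices to show that $\mathbb P_\beta*\dot{\mathbb S}_\beta$ keeps $S$ stationary.

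For successor $i$, let $D^i$ consist of the pairs $(r,\dot s)$ such that $r\in\mathbb P_i$ and $\dot s$ is a $\mathbb P_i$-name which $r$ forces to be an $A$-square on a closed bounded subset of $\kappa_i$. Taking one name from each equivalence class, $|D^i|<\kappa_{i+1}$.

For $\alpha\in I$, the set $D_\alpha=\bigcup_{i<\alpha}D^i$ is dense in $\mathbb P_\alpha*\dot{\mathbb S}_\alpha$. This follows from 3.2(1) and the direct limit at $\alpha$. For $\alpha<\beta$ in $I$, the order of $D_\alpha$ is the restriction of the order of $D_\beta$.

Let $(r,\dot s)\in D_\beta$, and let $\dot C$ name a club of $\beta$. By a closure argument there is $\alpha\in S$ with $(r,\dot s)\in D_\alpha$ such that:

$\boxdot$ for each $\xi<\alpha$, the members of $D_\alpha$ which force some specific ordinal of $(\xi,\alpha)$ into $\dot C$ are dense in $D_\alpha$.

Extend $r$ to $r^*\in\mathbb P_\beta$ by putting $\dot s$ at the coordinate of $\mathbb S_\alpha$. Let $\dot s^*$ name the square added by $\mathbb S_\alpha$, with $\alpha$ put on top and all $C_{\alpha,x}$ empty. This is a condition of $\mathbb S_\beta$, because $\alpha$ remains inaccessible and so 1.3(d) does not apply to it. Thus $(r^*,\dot s^*)$ extends $(r,\dot s)$.

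This condition forces that each member of $D_\alpha$ in the generic for $\mathbb P_\alpha*\dot{\mathbb S}_\alpha$ is also in the generic for $\mathbb P_\beta*\dot{\mathbb S}_\beta$. By $\boxdot$ it forces $\dot C$ to be unbounded in $\alpha$, and hence $\alpha\in\dot C$. $\square_{3.3}$

The next fact is standard (see [Mg82] and [Cu10]). We include the argument because we need both clauses (a) and (b).

**3.4 Fact.** *In a model $V_0$, let $\kappa$ be supercompact and let $\chi<\kappa$ be regular and uncountable. Let $W=V_0[g][h]$, where $g$ is generic for $\operatorname{Col}(\chi,{<}\kappa)$ and $h$ is generic for a $\kappa$-directed closed forcing $\mathbb Q$ of $V_0[g]$. Suppose $\operatorname{cf}^W(\delta)\ge\kappa$. Then there is a generic extension $W'$ such that:*

*(a) $W'$ is a $\chi$-directed closed extension of $V_0$;*

*(b) $W'$ is a $\chi$-closed extension of $W$;*

*(c) in $W'$ there is an elementary $j:W\to N'$ with critical point $\kappa$ and $\sup j''\delta<j(\delta)$, where the transitive class $N'$ contains every sequence of ordinals of length less than $\chi$.*

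*Proof.* Choose $\nu=\nu^{<\chi}$ above $\kappa$, $\delta$ and $|\mathbb Q|$. We may assume $\mathbb Q\subseteq\nu$. Let $j:V_0\to N$ witness that $\kappa$ is $2^\nu$-supercompact. Then $\sup j''\delta<j(\delta)$.

By the absorption theorem for collapses ([Cu10, §14]), $\mathbb Q\times\operatorname{Col}(\chi,\nu)$ and $\operatorname{Col}(\chi,\nu)$ have isomorphic Boolean completions. So forcing over $W$ with $\operatorname{Col}(\chi,[\kappa,j(\kappa)))$ yields a $V_0$-generic $g^*\subseteq\operatorname{Col}(\chi,{<}j(\kappa))$ which extends $g$ and satisfies $h\in N[g^*]$. Lift $j$ to a map $V_0[g]\to N[g^*]$.

In $N[g^*]$, the set $j''h$ is directed and has size less than $j(\kappa)$, so it has an upper bound in $j(\mathbb Q)$. Force above this bound to get $h^*$, and lift again to $j:W\to N'=N[g^*][h^*]$.

The model $N[g^*]$ is closed in $V_0[g^*]$ under sequences of length less than $\chi$. So $j(\mathbb Q)$ is $\chi$-directed closed in $V_0[g^*]$, and $W'=V_0[g^*][h^*]$ satisfies (a) and (b). Every sequence of ordinals of length less than $\chi$ in $W'$ lies in $V_0$, hence in $N$. $\square_{3.4}$

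**3.5 Claim.** *Assume that*

*(a) $i<\lambda$ is a successor ordinal, $\theta<\kappa_i$ is regular, and $k<\omega$;*

*(b) $W$ is a $\kappa_{i+k}$-directed closed extension of $V[G_{i+k}]$;*

*(c) in $W$, the ordinal $\delta$ has cofinality at least $\kappa_{i+k}$, and has depth $\le k$ in some $(q,\theta)$-system.*

*Then in $W$, $\delta$ has depth $0$ in this system.*

*Proof.* We use induction on $k$, for all $W$ and all systems. The case $k=0$ is trivial.

For $k+1$, apply 3.4 with $V_0=V[G_{i+k}]$, $\chi=\kappa_{i+k}$ and $\kappa=\kappa_{i+k+1}$. We get $W'$ and $j:W\to N'$. Unless $\delta$ already has depth $0$, there is a club $C\subseteq\delta$ in $W$ whose members of cofinality $>\theta$ have depth $\le k$.

Let $\delta^*=\sup j''\delta$. Then $\delta^*\in j(C)$, and in $W'$ we have $\operatorname{cf}(\delta^*)=\operatorname{cf}(\delta)\ge\chi>\theta$. So $\delta^*$ has depth $\le k$ in the image of the system under $j$. This holds in $N'$, and hence in $W'$, which has the same $\theta$-sequences of ordinals.

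By 3.4(a) the induction hypothesis applies in $W'$. It gives a $v$-branch $B$ of $\delta^*$, for some $v$. Both $B$ and $j''\delta$ are cofinal in $\delta^*$ and contain their limit points of cofinality $\theta$. So they meet cofinally, and $j^{-1}[B]$ is a $\prec_v$-chain cofinal in $\delta$.

Thus $\delta$ has a branch in $W'$. By 3.4(b) and 1.7(3), it has one in $W$. $\square_{3.5}$

*Proof of 0.3.* By 3.2 the forcing adds no subset of $\kappa_0$ and gives the required GCH. By 3.3, $\lambda$ is $n$-Mahlo in $V[G]$. An $n$-Mahlo cardinal of $V[G]$ in $(\kappa_0,\lambda)$ would belong to $I$ and be $n$-Mahlo in $V$, contrary to the choice of $\lambda$. This proves ($\alpha$). In particular $\lambda$ is not $(n+1)$-Mahlo.

The last step of the iteration adds an $A$-square on a club of $\lambda$. So by 1.5, $\psi_{p,n}$ has a $\lambda$-like model for every $p\in A$.

Suppose toward a contradiction that $q\notin A$ is prime and $\psi_{q,n}$ has a $\lambda$-like model in $V[G]$. By 1.8 there is, in $V[G]$, a $(q,\theta)$-system in which $\lambda$ has depth $\le n+1$ and has no branch.

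Choose a successor $i$ with $\kappa_i>\theta$. Put $\kappa=\kappa_{i+n+1}$ and $V'=V[G_{i+n+1}]$. By 3.2(1), $V[G]$ is an extension of $V'$ by a $\kappa$-good forcing $Q$. In a further extension take $H$, generic over $V'$ for $(Q,\le_\Sigma)$, with $V'[H_\emptyset]=V[G]$. All the models $V'[H_X]$ have the same $\theta$-sequences of ordinals, and in each of them $\operatorname{cf}(\lambda)\ge\kappa$. Define
$$f(X)=\{v\in\Pi_q:\lambda\text{ has a $v$-branch in }V'[H_X]\}.$$
By 1.7(2) each $f(X)$ is a flat. We check the three clauses of 1.2.

(a) Clearly $f$ is monotone. Let $v\in f(Y)\cap f(Z)$. By 1.7(1), applied in $V'[H]$, the $v$-branches in $V'[H_Y]$ and in $V'[H_Z]$ are the same set. By 2.2 this set lies in $V'[H_{Y\cap Z}]$.

(b) We have $f(\emptyset)=\emptyset$, since $\lambda$ has no branch in $V[G]$.

(c) If $X$ is full, then $V'[H_X]$ is a $\kappa$-directed closed extension of $V'$. So $f(X)\ne\emptyset$ by 3.5 with $k=n+1$.

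This contradicts 1.2. $\square_{0.3}$

## §4 Small forcing, and gap one

**4.1 Observation.** *If $\lambda$ is inaccessible, then forcing of size less than $\lambda$ does not change which sentences have $\lambda$-like models.*

*Proof.* Old models remain $\lambda$-like. Conversely, let $\mathbb B$ be a complete Boolean algebra of size less than $\lambda$ which forces that $\dot M$ is a $\lambda$-like model of $\psi$ with universe $\lambda$. Take the names for ordinals below $\lambda$, modulo an ultrafilter on $\mathbb B$. By Łoś's theorem for Boolean ultrapowers, they form a model of $\psi$ of size $\lambda$.

For each such name there is $\gamma<\lambda$ which is forced to contain all its $\dot M$-predecessors. So in the quotient it has at most $|\gamma|^{|\mathbb B|}<\lambda$ predecessors. $\square_{4.1}$

*Proof of 0.4.* 1) Apply 0.3 with $\kappa_0=\aleph_0$. The sentence
$$\psi_{p,n}\wedge(\mathbf Q_\lambda x)(x=x)\wedge(\forall y)\neg(\mathbf Q_\lambda x)(x<y)$$
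is satisfiable iff $p\in A$. Choose a non-arithmetical $A$ which computes the given real.

2) Apply 0.3 with $\kappa_0=\aleph_0$ and $A=\{2\}$, getting $\lambda_1$. The second limit of supercompact cardinals survives. Apply 0.3 again with $\kappa_0=\lambda_1$ and $A=\{3\}$; this adds no subset of $\lambda_1$. Now $\psi_{2,n}$ witnesses $\lambda_1\nrightarrow\lambda_2$, and $\psi_{3,n}$ witnesses $\lambda_2\nrightarrow\lambda_1$.

3) There are more than $2^{\aleph_0}$ cardinals which are $n$-Mahlo but are not limits of $n$-Mahlo cardinals. So for two of them, $\lambda_1<\lambda_2$, the same sentences have cardinal-like models. For $l=1,2$ choose a cardinal $\gamma_l<\lambda_l$ above all the $n$-Mahlo cardinals below $\lambda_l$. Force with $\operatorname{Col}(\lambda_1^+,\gamma_2)$ and then with $\operatorname{Col}(\aleph_0,\gamma_1)$.

This makes $\lambda_1,\lambda_2$ the first two $n$-Mahlo cardinals. The first forcing adds no subset of $\lambda_1$, the second has size less than $\lambda_1$, and both have size less than $\lambda_2$. Now use 4.1. $\square_{0.4}$

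We return to pairs of cardinals, in the terminology of [Sh:824].

**4.2 Definition.** 1) The pair $(\lambda,\mu)$ is *$\mu$-compact* if a first order theory of size at most $\mu$ has a $(\lambda,\mu)$-model whenever each of its finite subsets has one. A $(\lambda,\mu)$-model has size $\lambda$ and interprets a fixed unary predicate by a set of size $\mu$.

2) An *identity* is a pair $(m,e)$, where $m<\omega$ and $e$ is an equivalence relation on $\mathcal P(m)$ relating only sets of equal size. A colouring $\mathbf c$ of $[\lambda]^{<\aleph_0}$ *realizes* it if for some injection $h:m\to\lambda$, $b\,e\,b'$ implies $\mathbf c(h''b)=\mathbf c(h''b')$.

3) $\operatorname{ID}(\mathbf c)$ is the set of identities realized by $\mathbf c$. We let $\operatorname{ID}(\lambda,\mu)$ be the intersection of these sets over all $\mathbf c$ with at most $\mu$ colours.

We use the following theorem of Shelah ([Sh:8]; see also [Sh:604, §0]): *if $\operatorname{ID}(\mathbf c)=\operatorname{ID}(\lambda,\mu)$ for some $\mathbf c:[\lambda]^{<\aleph_0}\to\mu$, then $(\lambda,\mu)$ is $\mu$-compact.*

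**4.3 Claim.** *Assume $\aleph_1<\mu=\mu^{\aleph_0}<\lambda$, and let $\mathbb R$ be a forcing of size $\aleph_1$. Then $\mathbb R$ does not change $\operatorname{ID}(\lambda,\mu)$, and it forces that $(\lambda,\mu)$ is $\mu$-compact.*

*Proof.* Let $\mathbf s=(m,e)$ belong to $\operatorname{ID}(\lambda,\mu)$ in $V$. Suppose $r_0$ forces that $\dot{\mathbf c}:[\lambda]^{<\aleph_0}\to\mu$ does not realize $\mathbf s$. List the conditions above $r_0$ as $\langle r_\xi:\xi<\omega_1\rangle$.

For each finite $u\subseteq\lambda$ choose $i(u)$, with $0<i(u)<\omega_1$, such that every $r_\xi$ with $\xi<i(u)$ has an extension $r_\zeta$ with $\zeta<i(u)$ deciding $\dot{\mathbf c}(u)$. Define in $V$
$$\mathbf d(u)=\bigl(i(u),\ \{(\zeta,\gamma):\zeta<i(u)\text{ and }r_\zeta\Vdash\dot{\mathbf c}(u)=\gamma\}\bigr).$$
This colouring has at most $\mu^{\aleph_0}=\mu$ values. So it realizes $\mathbf s$, say by $h$.

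List the subsets of $h''m$ as $u_0,\dots,u_k$ with $i(u_0)\le\dots\le i(u_k)$. Because of this ordering we can successively choose $r_{\zeta_0}\le\dots\le r_{\zeta_k}$ such that $\zeta_l<i(u_l)$ and $r_{\zeta_l}$ decides $\dot{\mathbf c}(u_l)$.

If $\mathbf d(u_l)=\mathbf d(u_{l'})$, then $r_{\zeta_l}$ forces the same value for $\dot{\mathbf c}(u_{l'})$ as for $\dot{\mathbf c}(u_l)$. So $r_{\zeta_k}$ forces that $\dot{\mathbf c}$ realizes $\mathbf s$ by $h$, a contradiction. Thus no identity is lost.

Next, in $V$, choose for each identity outside $\operatorname{ID}(\lambda,\mu)$ a colouring with $\mu$ colours which does not realize it. Let $\mathbf c^*$ be the product of these countably many colourings. It has at most $\mu$ colours, and $\operatorname{ID}(\mathbf c^*)=\operatorname{ID}(\lambda,\mu)^V$. The set $\operatorname{ID}(\mathbf c^*)$ is absolute. So in the extension
$$\operatorname{ID}(\lambda,\mu)\subseteq\operatorname{ID}(\mathbf c^*)=\operatorname{ID}(\lambda,\mu)^V\subseteq\operatorname{ID}(\lambda,\mu),$$
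and Shelah's theorem applies there. $\square_{4.3}$

*Proof of 0.5.* Let $\mu$ be the supremum of an increasing $\omega_1$-sequence of supercompact cardinals. Then $\mu^{\aleph_0}=\mu$. Force with $\operatorname{Col}(\aleph_0,\aleph_1)$. This preserves $\mu$, $\mu^+$ and the supercompact cardinals, and it makes $\operatorname{cf}(\mu)$ countable. By 4.3, the pair $(\mu^+,\mu)$ is $\mu$-compact in the extension. $\square_{0.5}$
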